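\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\FD}{\mathcal{FD}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Co}{Coef}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Flat detectability and the strong Novikov conjecture]
{A cohomological approach to flat detectability and the strong Novikov conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

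\begin{document}

\begin{abstract}
We give a short proof of a theorem of Ramras, Willett and Yu: families of
finite dimensional unitary representations detect the rational
$K$--homology of a class of groups that includes surface groups and torsion
free crystallographic groups, and the strong Novikov conjecture follows for
these groups.  The cohomology classes seen by families form a ring which
contains every class of degree one, and membership in this ring can be
tested on a subgroup of finite index.  These facts replace both the
Yang--Mills theory and the $K$--theory transfer of the original proof.
They also show that, for the groups just named, one explicit family over a
torus is enough.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the finite dimensional approach to
the \emph{strong Novikov conjecture} due to Ramras, Willett and Yu
\cite{RWY}.  Let $\Gamma$ be a group whose classifying space $B\Gamma$ is a
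finite CW complex, and let $C^*(\Gamma)$ be its maximal $C^*$-algebra.  The
form of the conjecture considered here predicts that the assembly map
\[
\mu\colon K_*(B\Gamma)\to K_*(C^*(\Gamma))
\]
becomes injective after tensoring with $\Q$.  It has the homotopy
invariance of higher signatures among its consequences \cite{Kas}.

The method of \cite{RWY} tests $\mu$ against unitary representations that
vary with a parameter.  A family $\rho$ of finite dimensional
representations, parametrized by a finite complex $X$, gives a vector bundle
$E_\rho$ on $X\times B\Gamma$, and hence a homomorphism
\[
\rho_*\colon K_*(B\Gamma)\to K^*(X).
\]
The group belongs to the class $\FD$ (`flatly detectable') if every non-zero
rational $K$--homology class survives under some $\rho_*$.  The main result
of \cite{RWY} has three parts, and we prove all of them.
\begin{itemize}
\item[(A)] The class $\FD$ is closed under free products and direct
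products.  A group with finite classifying space lies in $\FD$ if one of its
finite index subgroups does (Corollary \ref{perm}).
\item[(B)] Finitely generated free groups, finitely generated free abelian
groups, torsion free crystallographic groups and fundamental groups of
compact aspherical surfaces lie in $\FD$ (Corollary \ref{examples}).
\item[(C)] Every $\rho_*$ factors through $\mu$, so that $\mu$ is rationally
injective for all groups in $\FD$ (Proposition \ref{factor} and Corollary
\ref{novikov}).
\end{itemize}

The original proof treats the cases of (A) and (B) by different means.  Free
products use the Mayer--Vietoris sequence in $K$--homology, and finite index
supergroups use a transfer map in $K$--theory.  Closed surfaces are the deep
case: there the proof rests on a theorem from Yang--Mills theory \cite{Ram1}
which compares $\Hom(\Gamma,U(n))$ with a mapping space.

Our proof works throughout with one subspace of ordinary cohomology.  Expand
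the Chern character of $E_\rho$ as $\sum b_k\times a_k$, where the $b_k$ are
a basis of $H^*(X;\Q)$, and let $D(\Gamma)\subseteq H^*(B\Gamma;\Q)$ be
spanned by the coefficients $a_k$ of all families.  Membership in $\FD$
means that $D(\Gamma)$ is everything.  Tensoring families multiplies their
coefficients, so $D(\Gamma)$ is a \emph{ring}.  Circles of characters put
every class of degree one in this ring.  The rational cohomology of a
compact aspherical surface is generated in degree one, so the surface case
is finished.  For finite index supergroups we restrict an induced family to
a normal subgroup, where it is simply a direct sum.

The closest earlier work, besides \cite{RWY}, is that of Lusztig \cite{Lus}.
He used the torus of characters to treat the higher signatures attached to
products of degree one classes.  Lemma \ref{circle} is his computation for a
circle, and our treatment of surfaces is an application of his idea.  From
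\cite{RWY} we take the use of tensor products and induced families, and also
the passage to a dual space: $D(\Gamma)$ is the Chern character image of the
space $K^*_{\FD}(B\Gamma)$ used there for products and finite index
supergroups.  The restriction formula in Lemma \ref{induce} is a special
case of Mackey's, and the projection in Definition \ref{assembly} is
standard.  Hanke and Schick \cite{HS} proved that $\mu$ is non-zero on
classes that pair non-trivially with the subring generated in degrees at
most two.  Their bundles are infinite dimensional, so that result does not
give membership in $\FD$.  Tensor products also underlie Willett's recent
ring of approximate representations \cite{Wil}.

No new case of the Novikov conjecture is claimed, and the ingredients below
are classical.  What we add is their arrangement into a single short
argument, which uses no result of \cite{RWY}.  It gives slightly more than
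(B), since it names the detecting family: this is one dimensional for a
surface group, and has dimension the order of the point group for a
crystallographic group.

\subsection*{Outline of the paper}

Section \ref{sec:slant} recalls the slant product and writes the assembly
map in terms of an explicit projection.  Section \ref{sec:fd} studies the
ring $D(\Gamma)$ and proves (A) and (B).  Its closing remarks, which the main
proof does not need, recover two further results of \cite{RWY} and show that
the integral Heisenberg group is not in $\FD$.  Section \ref{sec:assembly}
proves (C).

\section{The slant product and the assembly map}\label{sec:slant}

All groups below are assumed to have a finite classifying space; this passes
to subgroups of finite index by taking covers.  We write $E\Gamma$ for the
universal cover of $B\Gamma$.  Cohomology has rational coefficients,
$H^*(\Gamma)$ means $H^*(B\Gamma)$, and a subscript $\Q$ denotes tensor
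product with $\Q$.  Besides the K\"unneth formula in cohomology, we use the
following textbook facts, in which $Y$ is a finite CW complex.
\begin{itemize}
\item[(F1)] The Chern character $\ch\colon K^*(Y)_\Q\to H^*(Y)$ is a natural
isomorphism which preserves parity and products, and $\ch(L)=e^{c_1(L)}$ for
a line bundle $L$ \cite{AH}.
\item[(F2)] The index pairing between $K^*(Y)_\Q$ and $K_*(Y)_\Q$ is perfect
\cite[Theorem 7.6.1]{HR}.
\item[(F3)] Inner automorphisms act trivially on $H^*(\Gamma)$, and
restriction to a subgroup of finite index is injective on $H^*(\Gamma)$
\cite[III.8--10]{Bro}.
\end{itemize}

\begin{definition}
Let $A$ be a $C^*$-algebra.  A class $x\in K_1(Y)$ is represented by an
extension
\[
0\to\mathcal{K}\to\mathcal{T}\to C(Y)\to 0
\]
by the compact operators.  As $C(Y)$ is nuclear, the sequence stays exact
after tensoring with $A$.  The \emph{slant product}
$\kappa/x\in K_{i-1}(A)$ is the image of $\kappa\in K_i(A\otimes C(Y))$ under
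the resulting boundary map.  For $x\in K_0(Y)$ one suspends, replacing
$C(Y)$ by $C_0(Y\times\R)$, and obtains $\kappa/x\in K_i(A)$.
\end{definition}

Up to sign conventions this is the usual slant product, that is, the
Kasparov product with $x$ \cite[17.6 and 19.5.7]{Bla}.  In particular it is
additive in each variable, and for $A=\C$ it is the index pairing
$\langle\kappa,x\rangle$.  Boundary maps are natural and are compatible with
external products \cite[Proposition 4.7.6]{HR}.  Hence
\begin{align}
\theta_*(\kappa/x)&=\bigl((\theta\otimes1)_*\kappa\bigr)/x,\label{natural}\\
(\beta\times\eta)/x&=\pm\langle\eta,x\rangle\,\beta\label{product}
\end{align}
for a $*$-homomorphism $\theta\colon A\to A'$ and homogeneous classes
$\beta\in K_*(A)$ and $\eta\in K^*(Y)$, with a sign depending only on the
degrees.  These two formulas are all that we use, so the proof applies
equally to any other standard construction of the slant product.

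Choose a finite open cover $U_1,\dots,U_m$ of $B\Gamma$ with sections
$s_i\colon U_i\to E\Gamma$.  Define locally constant maps
$g_{ij}\colon U_i\cap U_j\to\Gamma$ by $s_i=g_{ij}s_j$, so that
$g_{ij}g_{jk}=g_{ik}$.  Choose continuous real functions $\phi_i$, supported
in $U_i$, with $\sum\phi_i^2=1$.  Let $u_g\in C^*(\Gamma)$ be the unitary
given by $g\in\Gamma$.

\begin{lemma}\label{range}
Let $\pi$ be a unitary representation of $\Gamma$ on $V=\C^n$, or the action
$\pi(g)=u_g$ by left multiplication on $V=C^*(\Gamma)$.  Then the matrix
$P_\pi=\bigl(\phi_i\phi_j\,\pi(g_{ij})\bigr)_{i,j}$ is a projection whose
range is isomorphic to the bundle $(E\Gamma\times V)/\Gamma$ over $B\Gamma$.
\end{lemma}

\begin{proof}
A point of the fibre over $y$ can be written as $[s_i(y),v_i]$ for each $i$
with $y\in U_i$, and the $v_i$ are subject precisely to the relations
$v_i=\pi(g_{ij})v_j$.  Send this point to $(\phi_iv_i)_i\in V^m$.  In the
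other direction, send $(w_j)_j\in V^m$ to the point with
$v_i=\sum_j\phi_j\pi(g_{ij})w_j$; these vectors satisfy the relations by the
cocycle identity.  One composite is the identity because $\sum\phi_j^2=1$,
and the other is $P_\pi$.  Finally, $P_\pi$ is self-adjoint because
$g_{ji}=g_{ij}^{-1}$.
\end{proof}

For $V=C^*(\Gamma)$ the bundle in the lemma is the Miscenko bundle.  The
usual definition of assembly therefore takes the following form.

\begin{definition}\label{assembly}
Let $p=(\phi_i\phi_ju_{g_{ij}})_{i,j}\in M_m(C^*(\Gamma)\otimes C(B\Gamma))$.
The \emph{assembly map} is given by $\mu(x)=[p]/x$ for $x\in K_*(B\Gamma)$.
\end{definition}

\section{Coefficients of families and the class $\FD$}\label{sec:fd}

We start with the definitions of \cite{RWY}.

\begin{definition}
A \emph{family} for $\Gamma$ over a finite CW complex $X$ is a continuous
map $\rho\colon X\to\bigsqcup_{n\geq1}\Hom(\Gamma,U(n))$, written
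$t\mapsto\rho_t$.  It determines a vector bundle $E_\rho$ on
$X\times B\Gamma$: over a component $X_0$ on which the dimension is $n$, this
is the quotient of $X_0\times E\Gamma\times\C^n$ by the action
$g\cdot(t,e,v)=(t,ge,\rho_t(g)v)$.  Put $\rho_*(x)=[E_\rho]/x$.

A class $x\in K_*(B\Gamma)_\Q$ is \emph{flatly detectable} if
$\rho_*(x)\neq0$ in $K^*(X)_\Q$ for some family $\rho$.  The group $\Gamma$
is in $\FD$ if this holds for every $x\neq0$.
\end{definition}

\begin{definition}
Regard $\ch(E_\rho)$ as an element of $H^*(X)\otimes H^*(\Gamma)$.  Each
linear functional $\xi$ on $H^*(X)$ gives a \emph{coefficient}
\[
c_\xi(\rho)=(\xi\otimes1)\ch(E_\rho)\in H^*(\Gamma).
\]
Let $\Co(\rho)$ be the vector space of coefficients of $\rho$, and let
$D(\Gamma)$ be the span of the spaces $\Co(\rho)$ over all families.
\end{definition}

Concretely, choose a homogeneous basis $(b_k)$ of $H^*(X)$ and write
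\begin{equation}\label{expand}
\ch(E_\rho)=\sum_k b_k\times a_k .
\end{equation}
Then the $a_k$ span $\Co(\rho)$, and $a_k$ has the same parity as $b_k$.

\begin{lemma}\label{dual}
The map $\rho_*$ is rationally injective if and only if
$\Co(\rho)=H^*(\Gamma)$.  The group $\Gamma$ is in $\FD$ if and only if
$D(\Gamma)=H^*(\Gamma)$.
\end{lemma}

\begin{proof}
Apply $\ch^{-1}$ to \eqref{expand} and use \eqref{product}.  This gives
\[
\rho_*(x)=\sum_k\pm\langle\ch^{-1}a_k,x\rangle\,\ch^{-1}b_k .
\]
The classes $\ch^{-1}b_k$ are linearly independent, so the rational kernel of
$\rho_*$ is the annihilator of $\ch^{-1}\Co(\rho)$.  The intersection of all
these kernels is then the annihilator of $\ch^{-1}D(\Gamma)$.  Both
statements follow from (F2).
\end{proof}

From here until Section \ref{sec:assembly}, the argument takes place in
ordinary cohomology.

\begin{lemma}\label{rules}
Let $\rho$ and $\sigma$ be families for $\Gamma$ over $X$ and $X'$.
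\begin{enumerate}
\item Their disjoint union over $X\sqcup X'$ has coefficient space
$\Co(\rho)+\Co(\sigma)$.  Thus every element of $D(\Gamma)$ is a coefficient
of a single family.
\item For the family $\rho\otimes\sigma\colon(t,t')\mapsto
\rho_t\otimes\sigma_{t'}$ over $X\times X'$, the coefficient space is spanned
by the products $aa'$ with $a\in\Co(\rho)$ and $a'\in\Co(\sigma)$.
\item If $f\colon\Lambda\to\Gamma$ is a homomorphism, then
$c_\xi(\rho\circ f)=f^*c_\xi(\rho)$ for all $\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $H^*(X\sqcup X')=H^*(X)\oplus H^*(X')$.  For (2), the
bundle $E_{\rho\otimes\sigma}$ is the tensor product of the pullbacks of
$E_\rho$ and $E_\sigma$ to $X\times X'\times B\Gamma$.  Multiplying their
expansions \eqref{expand} gives
\[
\ch(E_{\rho\otimes\sigma})=\sum_{k,l}\pm(b_k\times b'_l)\times a_ka'_l ,
\]
and the $b_k\times b'_l$ are a basis of $H^*(X\times X')$.  For (3), an
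$f$-equivariant map $E\Lambda\to E\Gamma$ identifies $E_{\rho\circ f}$ with
the pullback of $E_\rho$ to $X\times B\Lambda$.
\end{proof}

The next lemma contains the only characteristic class computation that we
need.  Recall that $H^1(\Gamma)$ is spanned by the homomorphisms
$\Gamma\to\Z$.

\begin{lemma}\label{circle}
For a homomorphism $\alpha\colon\Gamma\to\Z$, let $\chi^\alpha$ be the family
of characters $\chi^\alpha_z(g)=z^{\alpha(g)}$ over the unit circle
$S^1\subset\C$.  Then $\Co(\chi^\alpha)$ is spanned by $1$ and $\alpha$.
\end{lemma}

\begin{proof}
By Lemma \ref{rules}(3) we may take $\Gamma=\Z$ and $\alpha$ the identity.
Then $B\Gamma=\R/\Z$, and the line bundle is obtained from
$S^1\times[0,1]\times\C$ by gluing $(z,0,v)$ to $(z,1,zv)$.  The function
$(z,s)\mapsto1-s+sz$ respects the gluing, so it defines a section.  Its only
zero is at $(-1,\frac12)$, and this zero is transverse.  Hence
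$c_1=\pm\omega\times\alpha$, where $\omega$ generates $H^1(S^1;\Z)$, and the
Chern character is $1\times1\pm\omega\times\alpha$.
\end{proof}

\subsection*{Induction and permanence}

Let $\iota\colon\Lambda\to\Gamma$ be the inclusion of a subgroup of finite
index $d$, with left coset representatives $\gamma_1,\dots,\gamma_d$.  A
family $\rho$ for $\Lambda$ induces a family $\Ind\rho$ for $\Gamma$ over the
same space.  Namely, $(\Ind\rho)_t(g)$ is the $d\times d$ block matrix whose
$(i,j)$ entry is $\rho_t(\gamma_i^{-1}g\gamma_j)$ if
$\gamma_i^{-1}g\gamma_j\in\Lambda$, and zero otherwise.

\begin{lemma}\label{induce}
If $a\in H^*(\Gamma)$ and $\iota^*a\in\Co(\rho)$, then $a\in\Co(\Ind\rho)$.
\end{lemma}

\begin{proof}
The subgroup $N=\bigcap_i\gamma_i\Lambda\gamma_i^{-1}$ has finite index in
$\Gamma$.  Let $\nu\colon N\to\Gamma$ be the inclusion, and define
$f_i\colon N\to\Lambda$ by $f_i(g)=\gamma_i^{-1}g\gamma_i$.  For $g\in N$ the
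block matrix above is diagonal, so
\[
(\Ind\rho)\circ\nu=\bigoplus_{i=1}^d\rho\circ f_i .
\]
Each $\iota f_i$ differs from $\nu$ by an inner automorphism of $\Gamma$, so
$f_i^*\iota^*=\nu^*$.  Choose $\xi$ with $c_\xi(\rho)=\iota^*a$.  By Lemma
\ref{rules}(3) and additivity of the Chern character,
\[
\nu^*c_\xi(\Ind\rho)=\sum_{i=1}^df_i^*c_\xi(\rho)
=\sum_{i=1}^df_i^*\iota^*a=d\,\nu^*a .
\]
Since $\nu^*$ is injective by (F3), we get $c_\xi(\Ind\rho)=d\,a$.
\end{proof}

Lemmas \ref{rules}, \ref{circle} and \ref{induce} together say the following.

\begin{theorem}\label{ring}
The space $D(\Gamma)$ is a subring of $H^*(\Gamma)$ containing $1$ and
$H^1(\Gamma)$.  Every homomorphism $f\colon\Lambda\to\Gamma$ satisfies
$f^*D(\Gamma)\subseteq D(\Lambda)$.  If $f$ is the inclusion of a finite index
subgroup, then $a\in D(\Gamma)$ if and only if $f^*a\in D(\Lambda)$.\qed
\end{theorem}

\begin{corollary}\label{perm}
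If $\Gamma_1$ and $\Gamma_2$ are in $\FD$, then so are $\Gamma_1*\Gamma_2$
and $\Gamma_1\times\Gamma_2$.  If $\Gamma$ has a finite classifying space and
a finite index subgroup in $\FD$, then $\Gamma$ is in $\FD$.
\end{corollary}

\begin{proof}
The wedge and the product of $B\Gamma_1$ and $B\Gamma_2$ are finite
classifying spaces for the free and the direct product.  In both cases the
cohomology ring is generated by classes pulled back along the projections to
$\Gamma_1$ and $\Gamma_2$.  All three assertions now follow from Theorem
\ref{ring} and Lemma \ref{dual}.
\end{proof}

\subsection*{Surface groups and crystallographic groups}

One criterion covers all of the examples.

\begin{theorem}\label{degreeone}
Suppose that $\Gamma$ has a finite classifying space and a subgroup $\Lambda$
of finite index $d$ for which $H^*(\Lambda)$ is generated, as a unital
algebra, by $H^1(\Lambda)$.  Then $\Gamma$ is in $\FD$.  More precisely,
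$\rho_*$ is rationally injective for a single family $\rho$ of
$d$-dimensional representations over a torus of dimension
$r=\dim H^1(\Lambda)$.
\end{theorem}

\begin{proof}
Choose homomorphisms $\alpha_1,\dots,\alpha_r\colon\Lambda\to\Z$ forming a
basis of $H^1(\Lambda)$, and put
$\chi=\chi^{\alpha_1}\otimes\cdots\otimes\chi^{\alpha_r}$ (the trivial
character over a point if $r=0$).  By Lemmas \ref{rules}(2) and \ref{circle},
$\Co(\chi)$ contains $1$ and every product of distinct $\alpha_i$.  These
span $H^*(\Lambda)$.  Lemma \ref{induce} gives $\Co(\Ind\chi)=H^*(\Gamma)$,
and Lemma \ref{dual} completes the proof.
\end{proof}

\begin{corollary}\label{examples}
Finitely generated free groups, finitely generated free abelian groups,
fundamental groups of compact aspherical surfaces and torsion free
crystallographic groups are in $\FD$.
\end{corollary}

\begin{proof}
In the first three cases take $\Lambda=\Gamma$.  A wedge of circles has no
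cohomology above degree one, and the cohomology of a torus is the exterior
algebra on $H^1$.  A compact connected surface that is non-orientable or has
non-empty boundary has $H^2=0$ rationally.  A closed orientable aspherical
surface has genus at least one, so its $H^2$ is spanned by a product of two
classes of degree one.

A torsion free crystallographic group is the fundamental group of a closed
flat manifold, which is a finite classifying space.  By Bieberbach's theorem
its translations form a free abelian subgroup of finite index
\cite[Chapter I]{Cha}.  Take this subgroup as $\Lambda$.
\end{proof}

\subsection*{Closing remarks}

Theorem \ref{degreeone} also applies to right-angled Artin groups and to
braid groups.  Both have finite classifying spaces \cite{CD}.  For the former
this space is a union of coordinate subtori of a torus, so its cohomology is
generated in degree one.  For the latter, the cohomology of the pure braid
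group is generated in degree one \cite{Arn}.

In \cite{RWY}, surface groups are reached through a criterion involving
spherical families (Theorem 3.16 there).  We have not needed it, but it too
follows quickly from Lemma \ref{dual}.  Let $\E G\to\B G$ be Segal's
functorial universal bundle \cite{Seg}, with $G$ acting on the left.  Base
$\Hom(\Gamma,U(n))$ at the trivial representation, and base mapping spaces at
the constant map.

\begin{proposition}
Suppose that for every sufficiently large $k$ the map
\[
\B_*\colon\pi_k\Hom(\Gamma,U(n))\to\pi_k\Map_*(\B\Gamma,\B U(n))
\]
is onto for all sufficiently large $n$.  Then $\Gamma$ is in $\FD$.
\end{proposition}

\begin{proof}
Identify $B\Gamma$ with $\B\Gamma$ by a based homotopy equivalence covered by
an equivariant map.  For an $n$-dimensional family $\rho$, the formula
$[t,e,v]\mapsto[(\E\rho_t)(e),v]$ defines a fibrewise isomorphism from
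$E_\rho$ to the universal vector bundle.  So $E_\rho$ is classified by
$(t,y)\mapsto(\B\rho_t)(y)$.

Let $a\in H^j(\Gamma)$ with $j>0$.  Take a large $k$ with $k+j$ even, and a
generator $\omega$ of $H^k(S^k)$.  By (F1), for every large $n$ there is a
rank $n$ bundle $V$ on $S^k\wedge B\Gamma$ whose pullback to
$S^k\times B\Gamma$ has Chern character $n+\ell\,\omega\times a$, with
$\ell\neq0$.  By hypothesis, the based classifying map of $V$ comes up to
homotopy from a family $\rho$ over $S^k$.  Then $E_\rho$ is isomorphic to the
pullback of $V$, so $a\in\Co(\rho)$.  As $1\in D(\Gamma)$ too, Lemma
\ref{dual} applies.
\end{proof}

Next we recover the estimate for representation spaces in
\cite[Proposition 3.22]{RWY}.  The hypothesis below holds for some $d$
whenever $\Gamma$ is in $\FD$, by Lemma \ref{rules}(1).  In the situation of
Theorem \ref{degreeone} it holds with $d=[\Gamma:\Lambda]$.

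\begin{proposition}
Suppose that $\Co(\rho)=H^*(\Gamma)$ for a family $\rho$ of representations
of dimension at most $d$.  For $n\geq d$, let $\tau$ be the tautological
family over $\Hom(\Gamma,U(n))$.  Then $\tau_*$ is rationally injective, and
the sum of the even (respectively odd) Betti numbers of $\Hom(\Gamma,U(n))$
is at least the corresponding sum for $\Gamma$.
\end{proposition}

\begin{proof}
The parameter space is a compact real algebraic set, hence a finite complex.
Every $n$-dimensional family is pulled back from $\tau$, so its coefficients
lie in $\Co(\tau)$.  The trivial representation gives $1\in\Co(\tau)$.  Adding
trivial summands brings $\rho$ up to dimension $n$ and changes each
coefficient by a multiple of $1$.  Therefore $\Co(\tau)=H^*(\Gamma)$.  Now
apply Lemma \ref{dual}, and count the even and odd terms of \eqref{expand}.
\end{proof}

Finally, coefficients can show that a group is not in $\FD$.  The following
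answers the first of \cite[Questions 3.20]{RWY}.  For spherical families, a
related non-surjectivity result was proved by Ramras \cite{Ram2}.

\begin{proposition}
The integral Heisenberg group $H$ is not in $\FD$.
\end{proposition}

\begin{proof}
Let $g,h$ be the standard generators, with central commutator $z$.  Let
$\rho$ be a family of representations of dimension at most $n$, and put
$q=n!$.  Each eigenspace of $\rho_t(z)$ is $H$-invariant, and on it
$\rho_t(z)$ is a scalar commutator, so has determinant one.  It follows that
$\rho_t(z^q)=1$ for all $t$.  Hence the restriction of $\rho$ to the finite
index subgroup $\Lambda=\langle g^q,h\rangle$ factors through
$\Lambda/\langle z^q\rangle\cong\Z^2$.  By Lemma \ref{rules}(3) and (F3), no
coefficient of $\rho$ has a non-zero component in degree three.  But
$H^3(H)=\Q$, as $BH$ is a closed orientable three-manifold.
\end{proof}

\section{Flat detectability and assembly}\label{sec:assembly}

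It remains to prove (C).  With the projection $p$ in hand, this is a matter
of substitution.

\begin{proposition}\label{factor}
For every family $\rho$ over $X$, the map
$\rho_*\colon K_*(B\Gamma)\to K^*(X)$ factors through $\mu$.
\end{proposition}

\begin{proof}
Working on each component of $X$ separately, we may assume that $\rho$ has
constant dimension $n$.  It is then a homomorphism from $\Gamma$ to the
unitary group of $M_n(C(X))$, and so extends to a $*$-homomorphism
$\theta\colon C^*(\Gamma)\to M_n(C(X))$.  Applying $\theta\otimes1$ to the
entries of $p$ gives the projection
\[
(t,y)\mapsto\Bigl(\phi_i(y)\phi_j(y)\,\rho_t\bigl(g_{ij}(y)\bigr)\Bigr)_{i,j}
=P_{\rho_t}(y)
\]
on $X\times B\Gamma$.  Its range is $E_\rho$ by Lemma \ref{range}, since the
maps in the proof of that lemma depend continuously on $t$.

Identify $K_*(M_n(A))$ with $K_*(A)$ by the corner inclusion
$A\to M_n(A)$; by \eqref{natural} this respects slant products.  We have just
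shown that $(\theta\otimes1)_*[p]=[E_\rho]$.  Using \eqref{natural} once more,
\[
\theta_*\mu(x)=\theta_*([p]/x)=[E_\rho]/x=\rho_*(x).\qedhere
\]
\end{proof}

\begin{corollary}\label{novikov}
If $x\in K_*(B\Gamma)_\Q$ is flatly detectable, then $\mu(x)\neq0$ in
$K_*(C^*(\Gamma))_\Q$.  The strong Novikov conjecture therefore holds for
every group in $\FD$, and in particular for all groups obtained from those in
Corollary \ref{examples} by the operations in Corollary \ref{perm}.
\end{corollary}

\begin{proof}
If $\mu(x)$ were zero, Proposition \ref{factor} would give $\rho_*(x)=0$ for
every family $\rho$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Arn} V.~I. Arnol'd, \emph{The cohomology ring of the colored braid
group}, Math. Notes \textbf{5} (1969), 138--140.

\bibitem{AH} M.~F. Atiyah and F.~Hirzebruch, \emph{Vector bundles and
homogeneous spaces}, Proc. Sympos. Pure Math. III, Amer. Math. Soc., 1961,
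7--38.

\bibitem{Bla} B.~Blackadar, \emph{$K$-theory for operator algebras}, second
edition, Cambridge University Press, 1998.

\bibitem{Bro} K.~S. Brown, \emph{Cohomology of groups}, Graduate Texts in
Mathematics 87, Springer, 1982.

\bibitem{Cha} L.~S. Charlap, \emph{Bieberbach groups and flat manifolds},
Springer, 1986.

\bibitem{CD} R.~Charney and M.~W. Davis, \emph{Finite $K(\pi,1)$s for Artin
groups}, Prospects in topology, Ann. of Math. Stud. 138, Princeton University
Press, 1995, 110--124.

\bibitem{HS} B.~Hanke and T.~Schick, \emph{The strong Novikov conjecture for
low degree cohomology}, Geom. Dedicata \textbf{135} (2008), 119--127.

\bibitem{HR} N.~Higson and J.~Roe, \emph{Analytic $K$-homology}, Oxford
University Press, 2000.

\bibitem{Kas} G.~G. Kasparov, \emph{Equivariant $KK$-theory and the Novikov
conjecture}, Invent. Math. \textbf{91} (1988), 147--201.

\bibitem{Lus} G.~Lusztig, \emph{Novikov's higher signature and families of
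elliptic operators}, J. Differential Geom. \textbf{7} (1972), 229--256.

\bibitem{Ram1} D.~A. Ramras, \emph{The stable moduli space of flat
connections over a surface}, Trans. Amer. Math. Soc. \textbf{363} (2011),
1061--1100.

\bibitem{Ram2} D.~A. Ramras, \emph{The topological Atiyah--Segal map},
arXiv:1607.06430.

\bibitem{RWY} D.~Ramras, R.~Willett and G.~Yu, \emph{A finite dimensional
approach to the strong Novikov conjecture}, Algebr. Geom. Topol. \textbf{13}
(2013), 2283--2316.  Numbering follows arXiv:1203.6168.

\bibitem{Seg} G.~Segal, \emph{Classifying spaces and spectral sequences},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{34} (1968), 105--112.

\bibitem{Wil} R.~Willett, \emph{An Atiyah--Segal homomorphism for approximate
representations of infinite groups, and almost multiplicative ucp maps},
arXiv:2610.24252.

\end{thebibliography}

\end{document}
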